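\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{Spt}

\title[Rigidity of the Wasserstein contraction]{A short proof of the quantitative rigidity of the Wasserstein contraction under convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fathi, Goldman and Tsodyks showed that if convolution almost preserves the quadratic Wasserstein distance between two measures, one of which has a density bounded above and below on a Lipschitz domain, then the measures are almost translates. We give an elementary proof, based on exchanging the targets of two particles, which uses no strong convexity of the Kantorovich functional. It improves the exponent of the deficit from $1/3$ to the optimal value $1$, and it adapts to every $p\ge1$.
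\end{abstract}
\maketitle

\section{Introduction}
Fix $p\ge 1$, probability measures $\lambda,\mu$ on $\R^n$ and a probability density $\rho$, all with finite $p$-th moment. We assume throughout that
\[
 \kappa=|B_{1/2}|\inf_{B_1}\rho>0 .
\]
Put $\X=\spt\lambda$, $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$, $\lambda_\eps=\rho_\eps\ast\lambda$ and $\mu_\eps=\rho_\eps\ast\mu$, and write $\mu^z=\mu(\cdot-z)$ for the translates of $\mu$. Adding the same noise to both coordinates of a coupling does not change its cost, so that
\[
 \delta_\eps(\lambda,\mu)=W_p^p(\lambda,\mu)-W_p^p(\lambda_\eps,\mu_\eps)\ge0 .
\]
Fathi, Goldman and Tsodyks \cite{FGT} described the pairs for which this deficit vanishes or is small. We derive their rigidity theorems from a single elementary inequality.

We begin with the equality case, which is \cite[Theorem 1.1]{FGT} without the assumptions that $\lambda$ has a density and that optimal potentials exist. A function $\varphi$ is called monotone in the direction $e$ if $t\mapsto\varphi(x+te)$ is nondecreasing for every $x$.

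\begin{theorem}\label{thm:equal}
Suppose that $\spt\rho=\R^n$, or else that $\X$ is connected and, when $p=1$, that $\lambda\perp\mu$. Then $\delta_\eps(\lambda,\mu)=0$ is equivalent to the following.
\begin{itemize}
\item If $p>1$: $\mu$ is a translate of $\lambda$.
\item If $p=1$: for some $e\in\bS^{n-1}$, every $\varphi\in L^1(\lambda)\cap L^1(\mu)$ which is monotone in the direction $e$ satisfies $\int\varphi\,d\lambda\le\int\varphi\,d\mu$.
\end{itemize}
\end{theorem}

Our main subject is the quantitative statement.

\begin{theorem}\label{thm:main}
Let $p=2$, let $\X$ be connected, and let $R,\eps>0$ satisfy $\spt\lambda_\eps\cup\spt\mu_\eps\subset B_R$. With $\theta=\inf_{x\in\X}\lambda(B_{\eps/24}(x))$, we have
\begin{equation}\label{eq:linear}
 \min_{z\in\R^n}W_2^2(\lambda,\mu^z)\le\frac{48R}{\kappa\,\eps\,\theta^2}\,\delta_\eps(\lambda,\mu).
\end{equation}
In particular, if $\X$ is Lipschitz and $\lambda\ge m>0$ on $\X$, then for some $C=C(\rho,R,\X,m)$,
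\begin{equation}\label{eq:FGT}
 \min_{z\in\R^n}W_2^2(\lambda,\mu^z)\le C\eps^{-(n+1)}\delta_\eps^{\frac13}(\lambda,\mu).
\end{equation}
\end{theorem}

Estimate \eqref{eq:FGT} is \cite[Theorem 1.5]{FGT}, where $\lambda$ is also assumed to be bounded from above. The proof given there has two parts. First, the optimal maps before and after convolution are compared by means of the strong convexity of the Kantorovich functional. This substantial result is imported from \cite{DM,Del,FordThesis} and is the source of the exponent $1/3$. Second, a nonlocal Poincar\'e inequality is proved by a weighted count of lattice paths along geodesics of the domain. Sharper coercivity estimates for the dual problem have appeared since, see \cite{Ford} and the work of M\'erigot discussed there. They rest on the quantitative regularity of convex functions.

Our proof never compares two optimal maps, and Kantorovich duality is the only theorem it uses. Consider two particles which start close to each other and have displacements $\xi$ and $\xi'$. The noise can put their starting points in any small relative position $w$. If they then exchange targets, their displacements become $\xi-w$ and $\xi'+w$. For $w=t(\xi-\xi')$ this saves exactly $t(1-t)|\xi-\xi'|^2$. Hence the deficit controls the local oscillation of the displacement, and does so linearly. Linearity leaves so much room in \eqref{eq:FGT} that the crudest passage from local to global is enough: we join two points by an arbitrary chain of balls, and bound its length by the total number of balls.

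The closest precedent for this argument is due to Ding and Niles-Weed \cite[proof of Theorem 3.3]{DNW}. For finitely supported measures and Gaussian noise, they bound the deficit from below by permuting the targets of shifted particles. Averaging the duality gap over translations comes from \cite[Section 5]{FGT}. Adding the gaps at two points is the classical proof of $c$-monotonicity, and is used quantitatively in \cite{Car} and \cite[Section 2.2]{Ford}. Chains of balls are a standard tool for Poincar\'e inequalities, see \cite{HK} and \cite[Section 3]{FGT}. In a different setting, that of strongly log-concave measures and the heat kernel, Han and Zhu \cite[Corollary 4.2]{HZ} found the sharp contraction factor using Bochner identities.

We turn to other exponents. For $p>1$, $p\ne2$, the result of \cite[Theorem 5.3]{FGT} is conditional on a strong convexity hypothesis. The exchange argument needs no such hypothesis. With a more careful choice of chains it also gives a better power of $\eps$. We write $\bar\lambda,\bar\mu$ for the barycenters of $\lambda,\mu$.

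\begin{theorem}\label{thm:p}
Let $p>1$ and $q=\max(p,2)$. Suppose that $\X$ is Lipschitz and connected, that $0<m\le\lambda\le M$ on $\X$, and that $\spt\lambda_\eps\cup\spt\mu_\eps\subset B_R$. Then the optimal map $T$ from $\lambda$ to $\mu$ satisfies, for some $C=C(p,\rho,R,\X,m,M)$,
\begin{equation}\label{eq:p}
 \int|T(x)-x-(\bar\mu-\bar\lambda)|^q\,d\lambda\le C\eps^{-q}\delta_\eps(\lambda,\mu).
\end{equation}
\end{theorem}

For $p=2$ the powers of both $\eps$ and $\delta_\eps$ are optimal, see Remark \ref{rem:sharp}. Finally, for $p=1$ we recover \cite[Theorem 1.10]{FGT}, including the endpoint $\alpha=3$, without using the transport density.

\begin{theorem}\label{thm:one}
Let $p=1$ and $0<\eps\le R$. Suppose that the supports of $\lambda$ and $\mu$ are disjoint subsets of $B_R$, that $\X$ is Lipschitz and connected, and that $\lambda\ge m>0$ on $\X$. Then for some $C=C(\rho,R,\X,m)$,
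\begin{equation}\label{eq:onelinear}
 W_1(\lambda,\mu)-|\bar\mu-\bar\lambda|\le C\eps^{-(2n+1)}\delta_\eps(\lambda,\mu).
\end{equation}
Let $e\in\bS^{n-1}$ satisfy $\bar\mu-\bar\lambda=|\bar\mu-\bar\lambda|e$. For every $\alpha\ge3$ and every $1$-Lipschitz $\varphi$ which is monotone in the direction $e$,
\begin{equation}\label{eq:onemonotone}
 \int\varphi\,d\lambda-\int\varphi\,d\mu\le C\eps^{-n}\delta_\eps^{\frac1\alpha}(\lambda,\mu).
\end{equation}
The same bound holds for the $W_1$ distance between the projections of $\lambda$ and $\mu$ on $e^\perp$.
\end{theorem}

\begin{remark}
The condition $\lambda\perp\mu$ in Theorem \ref{thm:equal}, and the connectedness of $\X$ and the bound on $\eps$ in Theorem \ref{thm:one}, are also used in \cite{FGT}, through Lemmas 2.1 and 3.2 there. We do not reprove the statements of \cite{FGT} which make up the route through strong convexity (Theorems 1.8 and 1.9 and the abstract implication in Theorem 5.3), nor its Gaussian variant (Theorem 5.10).
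\end{remark}

Section \ref{sec:notation} fixes the notation, Section \ref{sec:two} contains the two lemmas, and Section \ref{sec:conv} deduces the theorems. The whole proof of Theorem \ref{thm:main} consists of Section \ref{sec:two} and Section \ref{sec:p2}.

\section{Notation and preliminaries}\label{sec:notation}
Balls $B_r(x)$ are open, $B_r=B_r(0)$, and absolutely continuous measures are identified with their densities. In each proof, $A\les B$ means $A\le CB$ with $C$ depending only on the parameters listed in the statement.

We call $\X$ Lipschitz if it is the closure of a bounded open set which, near each boundary point and up to a rigid motion, is the region above a Lipschitz graph. The interior cone condition then gives $\eta=\eta(\X,R)\in(0,1)$ such that
\begin{equation}\label{eq:cone}
 \X\cap B_r(x)\text{ contains a ball of radius }2\eta r\qquad\text{for all }x\in\X,\ 0<r\le R .
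\end{equation}
Connectedness is used in the following form. If a connected set is covered by open sets which all meet it, then any two of them are joined by a finite sequence of distinct members of the cover, each intersecting the next.

Note also that $\spt\lambda+B_\eps\subset\spt\lambda_\eps$, and likewise for $\mu$. So the assumption $\spt\lambda_\eps\cup\spt\mu_\eps\subset B_R$ implies
\begin{equation}\label{eq:bounded}
 \spt\lambda\cup\spt\mu\subset B_R\qquad\text{and}\qquad\eps\le R .
\end{equation}

\subsection{Optimal transport}
As in \cite{FGT}, the cost is $h(y-x)$ with $h(v)=|v|^p/p$, and $W_p^p(\lambda,\mu)$ is the least cost of a coupling of $\lambda$ and $\mu$. We fix an optimal coupling $\pi$. A point $s=(x,y)\in\R^n\times\R^n$ is called a particle, and $\xi=\xi(s)=y-x$ is its displacement. For a second particle we write $s'=(x',y')$ and $\xi'=y'-x'$. We say that $s$ and $s'$ are \emph{neighbors} if $|x-x'|\le\eps/4$.

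A pair $(\phi,\psi)$ of bounded continuous functions is admissible if
\[
 g(a,b)=h(b-a)-\phi(a)-\psi(b)\ge0\qquad\text{for all }a,b\in\R^n .
\]
To such a pair we associate
\[
 G(x,y)=\int g(x+z,y+z)\rho_\eps(z)\,dz\ge0\qquad\text{and}\qquad\Delta=\int G\,d\pi .
\]
By Fubini's theorem, $\Delta=W_p^p(\lambda,\mu)-\int\phi\,d\lambda_\eps-\int\psi\,d\mu_\eps$. Kantorovich duality \cite[Theorem 1.3]{Vil} states that the supremum of $\int\phi\,d\lambda_\eps+\int\psi\,d\mu_\eps$ over admissible pairs is $W_p^p(\lambda_\eps,\mu_\eps)$. In other words,
\begin{equation}\label{eq:dual}
 \delta_\eps(\lambda,\mu)=\inf_{(\phi,\psi)\text{ admissible}}\Delta .
\end{equation}
It is therefore enough to fix an admissible pair and prove the estimates with $\Delta$ in place of $\delta_\eps(\lambda,\mu)$.

\section{Two-point exchange and chains}\label{sec:two}
The cost saved by the exchange described in the introduction is
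\[
 D(\xi,\xi',w)=h(\xi)+h(\xi')-h(\xi-w)-h(\xi'+w).
\]
We measure the overlap of two copies of the kernel by $\omega(v)=\int\min(\rho_\eps(z),\rho_\eps(z+v))\,dz$.

\begin{lemma}\label{lem:exchange}
For all particles $s,s'$ and all $w\in\R^n$,
\begin{equation}\label{eq:overlap}
 G(s)+G(s')\ge\omega(x-x'+w)\,D(\xi,\xi',w).
\end{equation}
In particular, if $s,s'$ are neighbors and $|w|\le\eps/4$, then
\begin{equation}\label{eq:exchange}
 G(s)+G(s')\ge\kappa\,D(\xi,\xi',w).
\end{equation}
\end{lemma}
\begin{proof}
Let $v=x-x'+w$. For $z\in\R^n$ set
\[
 (a,b)=(x+z,y+z),\qquad(a',b')=(x'+z+v,y'+z+v).
\]
Then $a'=a+w$, so $b-a'=\xi-w$ and $b'-a=\xi'+w$. Since $g\ge0$ and the potentials cancel,
\[
 g(a,b)+g(a',b')\ge g(a,b)+g(a',b')-g(a',b)-g(a,b')=D(\xi,\xi',w).
\]
Multiply by $\min(\rho_\eps(z),\rho_\eps(z+v))$ and integrate in $z$. The two terms on the left contribute at most $G(s)$ and $G(s')$, which proves \eqref{eq:overlap}. If $|v|\le\eps/2$, then $z$ and $z+v$ lie in $B_\eps$ for all $z\in B_{\eps/2}$, so $\omega(v)\ge\kappa$. This gives \eqref{eq:exchange} when $D\ge0$, and otherwise there is nothing to prove.
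\end{proof}

The second lemma joins every particle to a fixed one through particles at which $G$ is small. For $p=2$ we will take $\Gamma=\spt\pi$.

\begin{lemma}\label{lem:chain}
Let $\X$ be connected, let $\theta>0$, and let $\Gamma\subset\spt\pi$ be a Borel set such that
\[
 \pi\big(\Gamma\cap(B_{\eps/24}(c)\times\R^n)\big)\ge\theta\qquad\text{for all }c\in\X .
\]
Then there is $s_*\in\Gamma$ with the following property. For every $s\in\spt\pi$ there is a chain $s=s_0,s_1,\dots,s_k=s_*$ of successive neighbors, with $s_1,\dots,s_k\in\Gamma$, such that
\begin{equation}\label{eq:chain}
 k\le\frac1\theta\qquad\text{and}\qquad\sum_{j=1}^k\big(G(s_{j-1})+G(s_j)\big)\le G(s)+\frac{2\Delta}\theta .
\end{equation}
\end{lemma}
\begin{proof}
Let $r=\eps/24$. A family of disjoint balls $B_r(c_i)$ with centers in $\X$ has at most $1/\theta$ members. Take a maximal one, so that the balls $B_{2r}(c_i)$ cover $\X$. In each set $\Gamma\cap(B_r(c_i)\times\R^n)$ choose a particle $\sigma_i$ at which $G$ does not exceed its $\pi$-average over that set. These sets are disjoint and have mass at least $\theta$, so $\sum_iG(\sigma_i)\le\Delta/\theta$. Let $s_*=\sigma_1$.

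Given $s=(x,y)\in\spt\pi$, connectedness provides distinct indices $i_1,\dots,i_k=1$ such that $x\in B_{2r}(c_{i_1})$ and each ball $B_{2r}(c_{i_j})$ meets the next. Put $s_j=\sigma_{i_j}$. The starting points of successive particles are at distance at most $6r=\eps/4$, and each $\sigma_i$ occurs at most twice in the sum in \eqref{eq:chain}.
\end{proof}

\section{Rigidity of the convolution inequality}\label{sec:conv}
\begin{proof}[Proof of Theorem \ref{thm:equal}]
Suppose that $\delta_\eps(\lambda,\mu)=0$. By \eqref{eq:dual} there are admissible pairs for which $G_k\to0$ in $L^1(\pi)$ and, along a subsequence, at every point of a set $\Gamma\subset\spt\pi$ of full measure. If $p=1$, remove from $\Gamma$ the particles with $\xi=0$. For neighbors $s,s'\in\Gamma$, \eqref{eq:exchange} gives $D(\xi,\xi',w)\le0=D(\xi,\xi',0)$ whenever $|w|\le\eps/4$. Differentiating at $w=0$, we get
\[
 \nabla h(\xi)=\nabla h(\xi').
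\]
If $\spt\rho=\R^n$, then $\omega>0$ everywhere, because $\rho_\eps$ is positive on $B_\eps$ and on a non-negligible part of every ball. By \eqref{eq:overlap}, the identity then holds for all $s,s'\in\Gamma$. In the other case $\Gamma$ still has full measure, since $\lambda\perp\mu$ forces $\pi(\xi=0)=0$. The balls $B_{\eps/8}(x)$ with $(x,y)\in\Gamma$ therefore cover $\X$, and any two particles of $\Gamma$ are joined by a chain of neighbors in $\Gamma$.

In both cases $\nabla h(\xi)$ is constant on $\Gamma$. For $p>1$ this means that $\xi$ is constant, so $\mu$ is a translate of $\lambda$. For $p=1$ it means that $y=x+|\xi|e$ holds $\pi$-a.e. for some $e\in\bS^{n-1}$. Then $\varphi(x)\le\varphi(y)$ holds $\pi$-a.e. for every $\varphi$ monotone in the direction $e$, and we integrate.

Conversely, each of the two conditions implies $W_p^p(\lambda,\mu)\le h(\bar\mu-\bar\lambda)$. This is clear for translates. For $p=1$, if $f$ is $1$-Lipschitz then $\ang{e,\cdot}-f$ is monotone in the direction $e$, so $\int f\,d(\mu-\lambda)\le\ang{e,\bar\mu-\bar\lambda}$. The supremum of the left side over $f$ is $W_1(\lambda,\mu)$ by the Kantorovich--Rubinstein formula \cite[Theorem 1.14]{Vil}. Finally, convolution preserves the difference of the barycenters, so $h(\bar\mu-\bar\lambda)\le W_p^p(\lambda_\eps,\mu_\eps)$ by Jensen's inequality.
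\end{proof}

\subsection{Quantitative rigidity for $p=2$}\label{sec:p2}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s,s'\in\spt\pi$ be neighbors. Take $t=\eps/(16R)$ and $w=t(\xi-\xi')$. By \eqref{eq:bounded} we have $t\le1/2$ and $|\xi-\xi'|\le4R$, so $|w|\le\eps/4$. Since
\[
 D(\xi,\xi',w)=\ang{\xi-\xi',w}-|w|^2=t(1-t)|\xi-\xi'|^2,
\]
inequality \eqref{eq:exchange} gives
\[
 |\xi-\xi'|^2\le\frac{32R}{\kappa\eps}\big(G(s)+G(s')\big).
\]
We have $0<\theta\le1$ because $\X=\spt\lambda$ is compact. Apply Lemma \ref{lem:chain} with $\Gamma=\spt\pi$. By the Cauchy--Schwarz inequality along the chain, every $s\in\spt\pi$ satisfies
\[
 |\xi(s)-\xi(s_*)|^2\le k\sum_{j=1}^k|\xi(s_j)-\xi(s_{j-1})|^2\le\frac{32R}{\kappa\eps\theta}\Big(G(s)+\frac{2\Delta}\theta\Big).
\]
For $z=-\xi(s_*)$, the image of $\pi$ under $(x,y)\mapsto(x,y+z)$ is a coupling of $\lambda$ and $\mu^z$. Hence
\[
 W_2^2(\lambda,\mu^z)\le\frac12\int|\xi-\xi(s_*)|^2\,d\pi\le\frac{48R}{\kappa\eps\theta^2}\,\Delta,
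\]
and \eqref{eq:linear} follows from \eqref{eq:dual}.

If $\X$ is Lipschitz and $\lambda\ge m$ on $\X$, then $\theta\ges\eps^n$ by \eqref{eq:cone}. The left side of \eqref{eq:linear} is also at most $2R^2$. Using $\min(1,u)\le u^{1/3}$ and $\eps\le R$, we conclude that
\[
 \min_zW_2^2(\lambda,\mu^z)\les\min\big(1,\eps^{-(2n+1)}\delta_\eps\big)\le\eps^{-\frac{2n+1}3}\delta_\eps^{\frac13}\les\eps^{-(n+1)}\delta_\eps^{\frac13}.\qedhere
\]
\end{proof}

\subsection{Quantitative rigidity for $p>1$}
Here we replace Lemma \ref{lem:chain} by an average over segments, as in the classical proof of the Poincar\'e inequality on convex sets.

\begin{proof}[Proof of Theorem \ref{thm:p}]
Since $h$ is strictly convex, the supports are bounded and $\lambda$ has a density, $\pi$ is induced by a map $T:\X\to B_R$ \cite[Theorem 1.17]{San}. We write $\xi(x)=T(x)-x$ and $G(x)=G(x,T(x))$, so that $\int_\X G\,dx\le\Delta/m$.

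{\it Step 1.} For $\xi,\xi'\in B_{2R}$ and $0\le t\le1/2$,
\[
 D(\xi,\xi',t(\xi-\xi'))\ge2t\Big(h(\xi)+h(\xi')-2h\Big(\frac{\xi+\xi'}2\Big)\Big)\ges t|\xi-\xi'|^q .
\]
The first inequality is the convexity of $h$. The second is Clarkson's inequality if $p\ge2$, and follows from $\nabla^2h\ge(p-1)(2R)^{p-2}\mathrm{Id}$ on $B_{2R}\setminus\{0\}$ if $p<2$.

Let $x,x'\in\X$ with $|x-x'|\le\eps/4$, and put $d=|\xi(x)-\xi(x')|$. If $d\le\eps$, then \eqref{eq:exchange} with $t=1/4$ gives $d^q\les G(x)+G(x')$. If $d>\eps$, the choice $t=\eps/(4d)$ gives $\eps^{q-1}d\le\eps d^{q-1}\les G(x)+G(x')$. In both cases,
\begin{equation}\label{eq:localp}
 |\xi(x)-\xi(x')|\les\big(G(x)+G(x')\big)^{\frac1q}+\eps^{1-q}\big(G(x)+G(x')\big).
\end{equation}

{\it Step 2.} The interior of $\X$ is a finite union of nonempty open sets $U=\Phi(K)$, with $K$ bounded, open and convex, and $\Phi:K\to U$ a Lipschitz bijection preserving Lebesgue measure. Indeed, we can use balls away from the boundary. Near a piece of boundary which is the graph of $f$, we use the image of a cylinder under the shear $(\hat x,x_n)\mapsto(\hat x,x_n+f(\hat x))$.

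Fix such a set. For $a,a'\in K$ let $x_j=\Phi\big((1-\frac jN)a+\frac jNa'\big)$, $0\le j\le N$, where the integer $N\les1/\eps$ is chosen so that $|x_j-x_{j-1}|\le\eps/4$ for all $a,a'$. Summing \eqref{eq:localp} and using H\"older's inequality, we get
\[
 |\xi(x_0)-\xi(x_N)|\les A^{\frac1q}+A,\qquad\text{where }A=\eps^{1-q}\sum_{j=0}^NG(x_j).
\]
The left side is also at most $4R$. Distinguishing $A\le1$ from $A>1$, we find $|\xi(x_0)-\xi(x_N)|^q\les A$. A change of variables in whichever of $a,a'$ has coefficient at least $1/2$ shows that $\int_{K\times K}G(x_j)\,da\,da'\le2^n|K|\int_UG\,dx\les\Delta$. If $z_U$ is the Lebesgue average of $\xi$ on $U$, Jensen's inequality now yields
\[
 \int_U|\xi-z_U|^q\,dx\le\frac1{|U|}\int_{U\times U}|\xi(x)-\xi(x')|^q\,dx\,dx'\les\eps^{-q}\Delta .
\]

If two of the sets $U,U'$ meet, integrating over $U\cap U'$ gives $|z_U-z_{U'}|^q\les\eps^{-q}\Delta$. The cover is finite and depends only on $\X$, and the interior of the connected Lipschitz set $\X$ is connected. So this bound holds for all pairs $U,U'$. Since $\lambda\le M$ and $|\partial\X|=0$, we obtain $\int|\xi-z_U|^q\,d\lambda\les\eps^{-q}\Delta$. Replacing $z_U$ by $\int\xi\,d\lambda=\bar\mu-\bar\lambda$ costs at most a factor $2^q$, and \eqref{eq:dual} gives \eqref{eq:p}.
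\end{proof}

\begin{remark}\label{rem:sharp}
For $p=2$, \eqref{eq:p} gives $\min_zW_2^2(\lambda,\mu^z)\les\eps^{-2}\delta_\eps(\lambda,\mu)$. No higher power of $\delta_\eps$ is possible, as noted in \cite[Remark 1.7]{FGT}. The power of $\eps$ is optimal too. Let $\lambda$ be centered with $\int|x|^2d\lambda=\sigma^2$, let $\mu$ be its image under $x\mapsto2x$, and let $\tau^2$ be the total variance of $\rho$. The $L^2$ distance between two random vectors is at least the difference of their standard deviations. Therefore $2\min_zW_2^2(\lambda,\mu^z)=2W_2^2(\lambda,\mu)=\sigma^2$, while
\[
 2W_2^2(\lambda_\eps,\mu_\eps)\ge\Big(\sqrt{4\sigma^2+\tau^2\eps^2}-\sqrt{\sigma^2+\tau^2\eps^2}\Big)^2=\sigma^2-O(\eps^2).
\]
Thus $\delta_\eps(\lambda,\mu)=O(\eps^2)$.
\end{remark}

\subsection{Quantitative rigidity for $p=1$}
\begin{proof}[Proof of Theorem \ref{thm:one}]
The supports are disjoint, so $u=\xi/|\xi|$ is defined on $\spt\pi$. For neighbors $s,s'\in\spt\pi$, let $\ell=\min(\eps/4,|\xi|,|\xi'|)$ and $w=\ell(u-u')/2$. Then $|w|\le\eps/4$ and
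\[
 \xi-w=(|\xi|-\ell)u+\ell\,\frac{u+u'}2,\qquad\xi'+w=(|\xi'|-\ell)u'+\ell\,\frac{u+u'}2 .
\]
By \eqref{eq:exchange}, the triangle inequality and $2(1-t)\ge1-t^2$,
\begin{equation}\label{eq:localone}
 G(s)+G(s')\ge2\kappa\ell\Big(1-\frac{|u+u'|}2\Big)\ge\frac{\kappa\ell}4|u-u'|^2 .
\end{equation}

Let $r=\eps/24$ and $\Gamma=\{s\in\spt\pi:|\xi(s)|\ge\eta r\}$. By \eqref{eq:cone}, each ball $B_r(c)$ with $c\in\X$ contains a ball of radius $\eta r$ at distance at least $\eta r$ from $\R^n\setminus\X$, hence from $\spt\mu$. So Lemma \ref{lem:chain} applies with $\theta=m|B_{\eta r}|\ges\eps^n$. At every step of the chain issued from $s$ we have $\ell\ge\min(\eta r,|\xi(s)|)\ges\eps|\xi(s)|$. By \eqref{eq:localone} and the Cauchy--Schwarz inequality,
\[
 2\big(|\xi(s)|-\ang{\xi(s),u(s_*)}\big)=|\xi(s)|\,|u(s)-u(s_*)|^2\les\frac1{\eps\theta}\Big(G(s)+\frac{2\Delta}\theta\Big).
\]
Integration against $\pi$ gives
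\[
 W_1(\lambda,\mu)-|\bar\mu-\bar\lambda|\le W_1(\lambda,\mu)-\ang{\bar\mu-\bar\lambda,u(s_*)}\les\eps^{-(2n+1)}\Delta,
\]
and \eqref{eq:onelinear} follows from \eqref{eq:dual}.

If $\varphi$ is $1$-Lipschitz and monotone in the direction $e$, then on $\spt\pi$,
\[
 \varphi(x)-\varphi(y)\le\varphi(x+|\xi|e)-\varphi(x+\xi)\le\big||\xi|e-\xi\big|=\sqrt{2|\xi|\,(|\xi|-\ang{\xi,e})}.
\]
We have $|\xi|\le2R$ and $\int(|\xi|-\ang{\xi,e})\,d\pi=W_1(\lambda,\mu)-|\bar\mu-\bar\lambda|$. By Jensen's inequality, \eqref{eq:onelinear} and the trivial bound $\varphi(x)-\varphi(y)\le2R$,
\[
 \int\varphi\,d\lambda-\int\varphi\,d\mu\les\min\big(1,\eps^{-(2n+1)}\delta_\eps\big)^{\frac12}\le\eps^{-\frac{2n+1}\alpha}\delta_\eps^{\frac1\alpha}\qquad\text{for all }\alpha\ge2 .
\]
For $\alpha\ge3$ we have $(2n+1)/\alpha\le n$, and \eqref{eq:onemonotone} follows since $\eps\le R$. The last assertion follows from the Kantorovich--Rubinstein formula, by applying \eqref{eq:onemonotone} to the $1$-Lipschitz functions which are constant in the direction $e$.
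\end{proof}

\end{document}
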